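\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\divergence}{div}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rxn}[1]{\stackrel{\kappa_{#1}}{\longrightarrow}}

\title{Oscillations in three-reaction, quadratic, trimolecular\\ mass-action systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Banaji, Boros and Hofbauer determined all three-reaction mass-action systems with bimolecular sources and trimolecular targets that have a periodic orbit, and deduced that none of them has a limit cycle. We give a short, self-contained proof of the full classification. In place of linearising at equilibria, we argue along the periodic orbit itself. The main step concerns networks containing the reaction $2\X\to3\X$: comparing the values of one monomial at two turning points of the orbit identifies the network, for any number of species at once. No Jacobian determinants, index theory or earlier classification results are needed.
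\end{abstract}

\section{Introduction}

The classical examples of oscillation with only three reactions are those of Lotka \cite{lotka} and Ivanova \cite[page 630]{volpert}. The former is the member $c=d=1$ of the family
\begin{align}\label{eq:lotka}
\begin{aligned}
\X &\rxn{1} (1+c)\X\\ \X+\Y &\rxn{2} (1+d)\Y\\ \Y &\rxn{3} \mathsf{0}
\end{aligned}
\qquad\qquad
\begin{aligned}
\dot x &= x(c\kappa_1-\kappa_2y),\\ \dot y &= y(d\kappa_2x-\kappa_3),
\end{aligned}
\end{align}
with integers $c,d\geq1$ (see \cite{farkas}), and the latter is
\begin{align}\label{eq:ivanova}
\begin{aligned}
\Z+\X &\rxn{1} 2\X\\ \X+\Y &\rxn{2} 2\Y\\ \Y+\Z &\rxn{3} 2\Z
\end{aligned}
\qquad\qquad
\begin{aligned}
\dot x &= x(\kappa_1z-\kappa_2y),\\ \dot y &= y(\kappa_2x-\kappa_3z),\\ \dot z &= z(\kappa_3y-\kappa_1x).
\end{aligned}
\end{align}
Their periodic orbits come in continuous families. That bimolecular systems of rank two never have limit cycles was shown by P\'ota for two and three species \cite{pota83,pota85}, and by Boros and Hofbauer in general \cite{bh}.

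Banaji, Boros and Hofbauer \cite{bbh} considered networks whose sources have molecularity at most two (\emph{quadratic} networks) and whose targets have molecularity at most three (\emph{trimolecular} networks). Among those with three reactions they found one more oscillator, the \emph{Lifted LVA}
\begin{align}\label{eq:lifted}
\begin{aligned}
2\X &\rxn{1} 3\X\\ \X+\Y &\rxn{2} 2\Y+\Z\\ \Y+\Z &\rxn{3} \mathsf{0}
\end{aligned}
\qquad\qquad
\begin{aligned}
\dot x &= x(\kappa_1x-\kappa_2y),\\ \dot y &= y(\kappa_2x-\kappa_3z),\\ \dot z &= y(\kappa_2x-\kappa_3z),
\end{aligned}
\end{align}
named after the Lotka--Volterra--Autocatalator of \cite{farkas}. Their main result \cite[Theorem 10]{bbh}, restated as Theorem~\ref{thm:main} below, says that these examples are essentially the only ones. It has the following consequence \cite[Theorem 1]{bbh}, in which the number of species is arbitrary.

\begin{theorem}\label{thm:intro}
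In a quadratic, trimolecular mass-action system with three reactions, every orbit that starts sufficiently close to a periodic orbit is itself periodic. In particular, no periodic orbit is isolated, even within its stoichiometric class.
\end{theorem}

\noindent Limit cycles do occur once a tetramolecular target \cite{bbh} or a fourth reaction \cite{bbh,bbh2} is allowed.

The only earlier proof known to us is the one in \cite{bbh}. It has two branches, according to whether a reaction of the form $2\X\to3\X$ is present. If not, a Dulac function leads to Lotka--Volterra equations of rank two, whose classification is taken from \cite{bh}. If so, four separate lemmas deal with two, three, four, and at least five species. Between them, these use a Cauchy--Binet formula for the reduced Jacobian determinant, its evaluation on several families of networks, index theory to dispose of saddles, a result of Nitecki to dispose of collinear sources, and a result on uniqueness of equilibria from \cite{bb}.

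We keep the two branches, but need none of these supporting results. Averaging the reaction rates over a period (Lemma~\ref{lem:average}) gives enough information to finish the first branch by counting the molecules in the sources. The four lemmas of the second branch are replaced by one argument (Lemma~\ref{lem:turning}), which is the main new point. If the first reaction is $2\X\to3\X$ then all other species move together, as affine functions of one scalar $s$. The second derivative test at the maximum and the minimum of $s$ shows that a certain monomial must be smaller at the former than at the latter, and the network can be read off from the exponents of this monomial.

Several ingredients are not ours. The Dulac function $(x_1\cdots x_n)^{-1}$ and the signs of the terms in the resulting divergence are used as in \cite{bh,bbh}, and our identification of the Ivanova reactions is a variant of the one in \cite[Lemma 6]{bbh}. The coordinates in Section~\ref{subsec:lva} come from \cite[Section 5.2]{bbh}, where they are also combined with Volterra's Lyapunov function. The classification of Andronov--Hopf bifurcations for higher target molecularities \cite[Theorem 9]{bbh} is a separate result, which we do not discuss.

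Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:ranktwo} contains the averaging lemma and settles the networks without $2\X\to3\X$. The classification is stated and proved in Section~\ref{sec:analysis}, and Section~\ref{sec:conclusions} comments on the role of the hypotheses.

\section{Preliminaries}\label{sec:prelim}

We write $\R^n_+$ and $\R^n_{\geq0}$ for the positive and the nonnegative orthant, and otherwise follow the terminology of \cite{bbh}.

\subsection{Mass-action systems}

A three-reaction \emph{network} on the species $\X_1,\ldots,\X_n$ is a list of reactions
\begin{align*}
\sum_{i=1}^n a_{ij}\X_i \longrightarrow \sum_{i=1}^n (a_{ij}+c_{ij})\X_i \qquad (j=1,2,3),
\end{align*}
where $a_{ij}$ and $a_{ij}+c_{ij}$ are nonnegative integers. Repetitions in the list are allowed. The two sides of a reaction are its \emph{source} and its \emph{target}, and the \emph{molecularity} of either is the sum of its coefficients. Species $\X_i$ is \emph{gained} in reaction $j$ if $c_{ij}>0$, and \emph{lost} if $c_{ij}<0$. Since $c_{ij}\geq-a_{ij}$, a species can be lost only in a reaction whose source contains it. A species that is never gained or lost is \emph{trivial}.

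Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the columns of the matrix $\Gamma=[c_{ij}]$. Given rate constants $\kappa_1,\kappa_2,\kappa_3>0$, the \emph{mass-action system} of the network is
\begin{align}\label{eq:ode}
\dot x=f(x)=\sum_{j=1}^3 r_j(x)\,\Gamma_j, \qquad r_j(x)=\kappa_j\prod_{i=1}^n x_i^{a_{ij}}, \qquad x\in\R^n_{\geq0}.
\end{align}
Its \emph{rank} is the rank of $\Gamma$. Each solution stays in a coset of $\im\Gamma$. The intersections of these cosets with $\R^n_{\geq0}$ and with $\R^n_+$ are the \emph{stoichiometric classes} and the \emph{positive stoichiometric classes}. Periodic solutions are always understood to be nonconstant, so their velocity never vanishes.

\subsection{The Lotka and Ivanova centers}\label{subsec:centers}

An equilibrium is a \emph{global center} if all other orbits in its positive stoichiometric class are periodic and surround it. We recall why \eqref{eq:lotka} and \eqref{eq:ivanova} have global centers. For $\alpha,\beta,\gamma,\delta>0$, the system
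\begin{align}\label{eq:lv}
\dot x=x(\alpha-\beta y),\qquad \dot y=y(\gamma x-\delta)
\end{align}
has exactly one equilibrium in $\R^2_+$, and the first integral $\gamma x-\delta\log x+\beta y-\alpha\log y$. System \eqref{eq:ivanova} has exactly one equilibrium in each positive class $x+y+z=C$, namely a multiple of $(\kappa_3,\kappa_1,\kappa_2)$, and the first integral $-\kappa_3\log x-\kappa_1\log y-\kappa_2\log z$. On a positive class, each of these integrals is strictly convex and has compact sublevel sets. Its minimum point is therefore the equilibrium. Every other level set is a closed curve around this point that contains no equilibrium, and hence is a periodic orbit.

\section{Rank-two mass-action systems}\label{sec:ranktwo}

We first show that a three-reaction system with a periodic orbit has rank two, and then apply the Bendixson--Dulac argument in the plane of the orbit.

\subsection{Averages along a periodic orbit}

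\begin{lemma}\label{lem:average}
Let $x(t)$ be a periodic solution of \eqref{eq:ode}, and let $u_j$ be the mean of $r_j(x(t))$ over a period.
\begin{itemize}
\item[(a)] We have $u_1,u_2,u_3>0$ and $\Gamma u=0$, and the rank is two.
\item[(b)] Each nontrivial species is gained in some reaction and lost in another. Its concentration is positive and nonconstant along the orbit.
\item[(c)] The three sources are distinct.
\end{itemize}
\end{lemma}

\begin{proof}
The orbit does not lie on a line, for otherwise the velocity would vanish at its endpoints.

(a) Averaging \eqref{eq:ode} gives $\Gamma u=0$. If $u_j=0$ then $r_j$ vanishes along the orbit. So the velocity lies in the span of those $\Gamma_j$ with $u_j>0$. These vectors are linearly dependent and span more than a line. Hence all three are present, and they span a plane.

(b) By (a), a nonzero row of $\Gamma$ has entries of both signs. Thus a nontrivial species $\X_i$ is gained in some reaction, and lost in some reaction $j$. It occurs in the $j$th source, and $u_j>0$ shows that $x_i$ is positive at some time. Every negative term of $\dot x_i$ contains the factor $x_i$, so $\dot x_i\geq-Mx_i$ along the orbit for some constant $M$. Hence $x_i$ is positive at all later times, and by periodicity at all times. If $x_i$ were constant, the orbit would lie on a line in the plane $x(0)+\im\Gamma$.

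(c) The \emph{normalised rates} $\rho_j=r_j/u_j$ have mean one and, since $\Gamma u=0$,
\begin{align}\label{eq:normalised}
\dot x=u_1(\rho_1-\rho_3)\,\Gamma_1+u_2(\rho_2-\rho_3)\,\Gamma_2 .
\end{align}
If two reactions, say the second and the third, had the same source then $\rho_2$ and $\rho_3$ would be proportional, and therefore equal. By \eqref{eq:normalised}, the orbit would lie on a line.
\end{proof}

\subsection{Networks without the reaction \texorpdfstring{$2\X\to3\X$}{2X -> 3X}}

\begin{lemma}\label{lem:dulac}
Let a three-reaction, quadratic, trimolecular system without trivial species have a periodic orbit. If no reaction is of the form $2\X_i\to3\X_i$ then, up to relabelling, the network is \eqref{eq:lotka} with $c,d\in\{1,2\}$, or \eqref{eq:ivanova}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:average}, the orbit lies in a two-dimensional positive class $\mathcal{P}$. The vector field $g=f/(x_1\cdots x_n)$ has divergence
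\begin{align*}
\divergence g=\frac{1}{x_1\cdots x_n}\sum_{i,j}(a_{ij}-1)\,c_{ij}\,\frac{r_j}{x_i}.
\end{align*}
The derivative of $g$ maps $\R^n$ into $\im\Gamma$, so it has the same trace as its restriction to $\im\Gamma$. The formula thus also gives the divergence of $g$ as a planar vector field on $\mathcal{P}$ (compare \cite{li}). No term in the sum is positive: $a_{ij}=0$ implies $c_{ij}\geq0$, while $a_{ij}=2$ and $c_{ij}>0$ would make the reaction $2\X_i\to3\X_i$. The region enclosed by the orbit lies in the convex set $\mathcal{P}$, and the integral of $\divergence g$ over it is zero by Green's theorem. So every term vanishes, that is,
\begin{align*}
c_{ij}\neq0\quad\Longrightarrow\quad a_{ij}=1.
\end{align*}

By Lemma~\ref{lem:average}(b), each species therefore has coefficient one in at least two sources. The sources hold at most six molecules in total, so $n=2$ or $n=3$. Being distinct, the sources are
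\begin{align*}
\X,\ \ \X+\Y,\ \ \Y\quad(n=2)\qquad\text{or}\qquad \Z+\X,\ \ \X+\Y,\ \ \Y+\Z\quad(n=3).
\end{align*}
Each species occurs in exactly two reactions: it is gained in one, and its single molecule is lost in the other. No reaction gains two species, as its target would have molecularity at least four.

\medskip\noindent\textbf{Case $n=3$.} The three gains take place in different reactions. After relabelling, the network is
\begin{align*}
\Z+\X\to(1+p_1)\X,\qquad \X+\Y\to(1+p_2)\Y,\qquad \Y+\Z\to(1+p_3)\Z
\end{align*}
with positive integers $p_j$. Now $\Gamma u=0$ reads $p_1u_1=u_2$, $p_2u_2=u_3$, $p_3u_3=u_1$. Hence $p_1p_2p_3=1$, and the network is \eqref{eq:ivanova}.

\medskip\noindent\textbf{Case $n=2$.} The reaction with source $\X+\Y$ loses a species, say $\X$. Then $\dot x=x(c\kappa_1-\kappa_2y)$ with $c\in\{1,2\}$. Suppose that it loses $\Y$ too, so that $\dot y=y(e\kappa_3-\kappa_2x)$ for some $e\geq1$. Whenever $\dot y=0$, we have $\ddot y=\kappa_2xy(\kappa_2y-c\kappa_1)$. Applying this at the maximum and at the minimum of $y$ gives $\kappa_2\max y\leq c\kappa_1\leq\kappa_2\min y$, although $y$ is not constant. So the reaction gains $\Y$, and the network is \eqref{eq:lotka} with $d\in\{1,2\}$.
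\end{proof}

\section{The analysis of three-reaction, quadratic, trimolecular systems}\label{sec:analysis}

In Section~\ref{subsec:lva} we examine two explicit families of networks containing $2\X\to3\X$. The classification follows in Section~\ref{subsec:main}. It relies on Lemma~\ref{lem:turning}, proved in Section~\ref{subsec:turning}, which shows that no other network with this reaction has to be considered.

\subsection{The LVA and the Lifted LVA}\label{subsec:lva}

For an integer $d\geq1$, consider the networks
\begin{alignat}{3}
2\X&\rxn{1}3\X,\qquad & \X+\Y&\rxn{2}(1+d)\Y,\qquad & \Y&\rxn{3}\mathsf{0},\label{eq:lva2}\\
2\X&\rxn{1}3\X,\qquad & \X+\Y&\rxn{2}(1+d)\Y+d\Z,\qquad & \Y+\Z&\rxn{3}\mathsf{0}.\label{eq:lva3}
\end{alignat}
The stoichiometric classes of \eqref{eq:lva3} are given by $z-y=C$.

\begin{lemma}\label{lem:lva}
System \eqref{eq:lva2} has no periodic orbit, and system \eqref{eq:lva3} has none unless $\kappa_2=\kappa_3$. If $\kappa_2=\kappa_3$ and $\kappa_1<d\kappa_2$ then \eqref{eq:lva3} has a global center in each positive class with $C>0$, and no positive equilibrium with $C\leq0$.
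\end{lemma}

\begin{proof}
On a positive class, both systems take the form
\begin{align*}
\dot x=x(\kappa_1x-\kappa_2y),\qquad \dot y=y\bigl(d\kappa_2x-\kappa_3(\varepsilon y+C)\bigr),
\end{align*}
where $\varepsilon=0$, $C=1$ for \eqref{eq:lva2}, and $\varepsilon=1$ for \eqref{eq:lva3}. Put $\lambda=d\kappa_2-\varepsilon\kappa_1\kappa_3/\kappa_2$ and $\mu=1-\varepsilon\kappa_3/\kappa_2$. In the coordinates $v=y/x$, $w=1/x$ we obtain
\begin{align}\label{eq:vw}
\dot v=xv\bigl(\lambda-\kappa_3Cw+\mu(\kappa_2v-\kappa_1)\bigr),\qquad \dot w=xw(\kappa_2v-\kappa_1).
\end{align}
Whatever the signs of $\lambda$ and $C$, it follows that
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\bigl(\kappa_2v-\kappa_1\log v+\kappa_3Cw-\lambda\log w\bigr)=\mu x(\kappa_2v-\kappa_1)^2=\mu x\dot w^2 .
\end{align*}
By Lemma~\ref{lem:average}(b), a periodic orbit is positive and $w$ is not constant on it. Integrating over a period gives $\mu=0$, that is, $\varepsilon=1$ and $\kappa_2=\kappa_3$.

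Under the hypotheses of the last claim, $\mu=0$ and $\lambda>0$. If $C\leq0$ then $\dot v>0$, so there is no positive equilibrium. If $C>0$ then $(v,w)$ ranges over all of $\R^2_+$, and \eqref{eq:vw} is a system of the form \eqref{eq:lv} multiplied by the positive function $x$. It therefore has a global center.
\end{proof}

\subsection{Main result}\label{subsec:main}

\begin{theorem}[{\cite[Theorem 10]{bbh}}]\label{thm:main}
A three-reaction, quadratic, trimolecular mass-action system without trivial species has a periodic orbit if and only if, after relabelling species and reactions, it is one of the following:
\begin{itemize}
\item[(I)] the system \eqref{eq:lotka} with $c,d\in\{1,2\}$ and arbitrary rate constants;
\item[(II)] the Ivanova system \eqref{eq:ivanova} with arbitrary rate constants;
\item[(III)] the Lifted LVA \eqref{eq:lifted} with $\kappa_1<\kappa_2=\kappa_3$.
\end{itemize}
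In (I) and (II), every positive class contains exactly one equilibrium, and it is a global center. In (III), the same holds for the classes $z-y=C>0$, whereas those with $C\leq0$ contain neither a positive equilibrium nor a periodic orbit. In all cases, every periodic orbit is positive.
\end{theorem}

\begin{proof}
Suppose that there is a periodic orbit. It is positive by Lemma~\ref{lem:average}. If no reaction has the form $2\X_i\to3\X_i$, Lemma~\ref{lem:dulac} gives (I) or (II). Otherwise, by Lemma~\ref{lem:turning} below and Lemma~\ref{lem:lva}, the network is \eqref{eq:lva3}, with $\kappa_2=\kappa_3$ and $\kappa_1\kappa_3<d\kappa_2^2$, and $z-y>0$ on the orbit. Trimolecularity forces $d=1$, which gives (III). The converse and the claims about equilibria were proved in Section~\ref{subsec:centers} and Lemma~\ref{lem:lva}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Trivial species have constant concentrations. On a periodic orbit, those that occur in a source are positive, by Lemma~\ref{lem:average}(a). Absorb these concentrations into the rate constants, and delete all trivial species. Theorem~\ref{thm:main} applies to what remains. A small change of the initial point keeps the nontrivial species positive and the velocity nonzero, but may perturb the new rate constants. In (I) and (II), any rate constants are allowed. In (III), every source already has molecularity two, so nothing was absorbed, and the condition $z-y>0$ is open. In each case the perturbed solution is periodic.
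\end{proof}

The list of sixteen networks in \cite[Figure 1]{bbh} also follows. A trivial species appears equally on both sides of a reaction, and in (I)--(III) only $\X\to2\X$ and $\Y\to\mathsf{0}$ have room for one. For each $d\in\{1,2\}$, this gives two networks with $c=2$ and five with $c=1$: a trivial species may enter neither reaction, just one of them, or both, and in the last case the two may be equal or different. With (II) and (III), the total is $2(2+5)+2=16$.

\subsection{Networks with the reaction \texorpdfstring{$2\X\to3\X$}{2X -> 3X}}\label{subsec:turning}

The remaining lemma depends only on Lemma~\ref{lem:average}, and needs no bound on the targets.

\begin{lemma}\label{lem:turning}
Let a three-reaction, quadratic system without trivial species contain the reaction $2\X\to3\X$ and have a periodic orbit. Then, up to relabelling, the network is \eqref{eq:lva2} or \eqref{eq:lva3}. In the latter case, $z-y>0$ on the orbit and $\kappa_1\kappa_3<d\kappa_2^2$.
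\end{lemma}

\begin{proof}
Let $\X=\X_1$. Take $2\X\to3\X$ as the first reaction, and one in which $\X$ is lost as the second. As the sources are distinct, $a_{12}=1$, $c_{12}=-1$ and $a_{13}\leq1$. Define
\begin{align*}
s(t)=\int_0^t(\rho_2-\rho_3)\,\mathrm{d}\tau
\end{align*}
along the orbit. This function is periodic, since $\rho_2$ and $\rho_3$ have the same mean. The first reaction changes only $\X$, so \eqref{eq:normalised} gives
\begin{align}\label{eq:affine}
x_i(t)=x_i(0)+u_2c_{i2}\,s(t)\qquad(i\geq2).
\end{align}
In particular, $s$ is not constant. Let it attain its maximum at $t_+$ and its minimum at $t_-$.

\medskip\noindent\textbf{The turning points.} By \eqref{eq:affine}, we can write $\rho_2=x_1A(s)$ and $\rho_3=x_1^{a_{13}}B(s)$, where $A$ and $B$ are polynomials that are positive along the orbit. If $a_{13}=1$ then $s$ solves the scalar equation $\dot s=x_1(t)(A(s)-B(s))$, and $\dot s(t_+)=0$ makes it constant by uniqueness of solutions. Hence $a_{13}=0$ and $\dot s=x_1A(s)-B(s)$.

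At the times $t_\pm$ we have $\dot s=0$, that is, $\rho_2=\rho_3$. By \eqref{eq:normalised}, at these times
\begin{align*}
\ddot s=A(s)\,\dot x_1=u_1A(s)(\rho_1-\rho_3),
\end{align*}
and $\rho_1\neq\rho_3$ because the velocity does not vanish. So $\rho_1<\rho_2=\rho_3$ at $t_+$, and $\rho_1>\rho_2=\rho_3$ at $t_-$. We conclude that
\begin{align}\label{eq:key}
\Phi(t_+)<1<\Phi(t_-),\qquad\text{where}\quad \Phi=\frac{\rho_1\rho_3}{\rho_2^2}=K\prod_{i\geq2}x_i^{\,a_{i3}-2a_{i2}}
\end{align}
and $K>0$ is a constant. The point of this quotient is that $x_1$ cancels.

\medskip\noindent\textbf{The network.} By \eqref{eq:key}, some factor of $\Phi$ is smaller at $t_+$ than at $t_-$. Let it belong to the species $\Y=\X_2$. In view of \eqref{eq:affine}, this means that
\begin{align*}
c_{22}\,(a_{23}-2a_{22})<0 .
\end{align*}
If $c_{22}<0$ then $a_{22}\geq1$ and so $a_{23}>2$, which is impossible in a quadratic network. Thus $d:=c_{22}>0$. Then $\Y$ is lost in the third reaction, and $1\leq a_{23}<2a_{22}\leq2$, where the last inequality holds because the second source contains $\X$. Hence $a_{22}=a_{23}=1$. So the second source is $\X+\Y$ and $c_{23}=-1$, and the second row of $\Gamma u=0$ gives $u_3=du_2$.

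The first row of $\Gamma u=0$ now reads $u_1=u_2(1-dc_{13})$. Since $u_1>0$ and $c_{13}\geq-a_{13}=0$, we get $c_{13}=0$ and $u_1=u_2$. If there is no further species, the network is \eqref{eq:lva2}. Any further species $\Z$ is absent from the first two sources, and so is lost in the third reaction. The third source is then $\Y+\Z$, so $\Z=\X_3$ is the only further species, $c_{33}=-1$, and $c_{32}=u_3/u_2=d$. This is \eqref{eq:lva3}.

\medskip\noindent\textbf{The rate constants.} For \eqref{eq:lva3}, with $z=y+C$ on the orbit,
\begin{align*}
\Phi=\frac{\kappa_1\kappa_3}{d\kappa_2^2}\left(1+\frac{C}{y}\right).
\end{align*}
Since $y(t_+)>y(t_-)$, the inequality $\Phi(t_+)<\Phi(t_-)$ gives $C>0$. Then $\Phi(t_+)<1$ gives $\kappa_1\kappa_3<d\kappa_2^2$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Apart from the classical first integrals, the classification has been reduced to an average over a period, one application of Green's theorem, the second derivative test, and one monotone function. Inequality \eqref{eq:key} does the work of the determinant calculations in the second branch of the original proof. For instance, the network
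\begin{align*}
2\X\to3\X,\qquad \X+\Y\to\Z+\W,\qquad \Z+\W\to\Y
\end{align*}
is singled out in \cite[Lemma 12]{bbh} and excluded by showing that its equilibria are saddles. Here it never has to be found: its monomial $\Phi$ is a positive multiple of $zw/y^2$, every factor of which increases with $s$. Similar monomials in the rates are commonly used to eliminate concentrations from the equations for equilibria, see for example the solvability condition in \cite[Section 2]{bbh2}. In Lemma~\ref{lem:turning} only one concentration is eliminated, and the monomial is evaluated on the periodic orbit.

The bound on the targets entered in three ways. It made $2\X\to3\X$ the only reaction with a positive contribution to the divergence, it prevented a reaction from gaining both species of its source, and it bounded $c$ and $d$. The first of these is essential for Theorem~\ref{thm:intro}, because \eqref{eq:affine} requires that the reaction in question changes only one species. This fails for $2\X\to3\X+\Y$, the reaction common to the tetramolecular networks with limit cycles found in \cite{bbh}.

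\end{document}
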